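\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Cb{\underline{\mathbb{C}}}
\def\M{\mathcal{M}}
\def\bZ{\mathcal{Z}}
\def\bbf{\mathfrak{f}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\tiT{\widetilde{\T}}
\def\btiT{\overline{\widetilde{\T}}}
\def\bT{\overline{\T}}
\def\wh{\widetilde{h}}
\def\bwh{\overline{\widetilde{h}}}
\def\Trs{\operatorname{Tr}_s}
\def\ind{\operatorname{ind}}
\def\supp{\operatorname{supp}}
\def\el{\mathrm{el}}
\def\es{\mathrm{es}}
\def\Win{W^{\mathrm{in}}}
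\def\Wout{W^{\mathrm{out}}}

\begin{document}
\title{Generalized Morse Functions, Flattening and Higher Torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher torsion of a fiber bundle can be defined by analysis or by Morse
theory. Puchol and Yan proved that the two constructions agree, relative to the
trivial coefficient bundle, for unitarily flat bundles and fiberwise generalized
Morse functions satisfying the Thom--Smale condition. We give a short proof of
their theorem. Transversality keeps the critical points created at birth--death
singularities isolated from all the others, so the function can be made constant
near them. For the Witten deformation of the flattened function, elementary norm
estimates show that the relative torsion form tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

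The equality of the Ray--Singer torsion \cite{RS} with the Reidemeister torsion
is due to Cheeger \cite{Ch} and M\"uller \cite{Mu}; Bismut and Zhang \cite{BZ}
found the formula for a general flat bundle. For families, the analytic invariant
becomes the torsion form of Bismut and Lott \cite{BL}, and the topological one
becomes the Igusa--Klein torsion \cite{Ig}.

Bismut and Goette \cite{BG} computed the analytic torsion form from a fiberwise
Morse function with a Thom--Smale gradient, and Goette \cite{Go} removed the
transversality assumption. For trivial coefficients, Puchol, Zhang and Zhu
\cite{PZZ2} obtained a comparison without a Morse function, through Igusa's
axioms and their gluing formula \cite{PZZ1}. Fu and Zhang \cite{FZ} treated
bundles with finite rational holonomy. See \cite{GoS} for a survey of the earlier
work.

Puchol and Yan \cite{PY} allowed birth--death singularities, and compared the two
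torsions after subtracting those of the trivial bundle. They excise balls around
the singularities by a two-parameter Witten deformation, prove a gluing formula
at the level of differential forms, and extend the analysis of \cite{BG} to
noncompact fibers with boundary.

We reprove their theorem without any of these steps. In particular we use no
gluing formula, no Agmon estimate and no earlier comparison theorem for torsions,
and we never compare the small eigenspaces with the Thom--Smale complex. Our
inputs are the formalism of \cite{BL}, classical Morse theory \cite{Mi,La}, and
finite propagation speed \cite{Che,CGT}.

Several ideas are borrowed. Puchol and Yan already deform by functions that are
not Morse, as do \cite{PZZ1,Ya}. They also observe that the relative torsion
ignores regions where the flat bundle is trivial, such as the flow-out of a
birth--death point. Comparing two Witten deformations which agree near the
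critical set is the method of Burghelea--Friedlander--Kappeler \cite{BFK} and
Braverman \cite{Br} in degree zero. The blocks of \S\ref{blocks} are isolating
blocks in the sense of Conley and Easton \cite{CE}, and the way we modify a
function on them follows \cite[\S4]{Mi}.

\subsection{Basic settings}\label{settings}

Consider a smooth fibration $M\to S$ with closed fiber $Z$, a horizontal
distribution $T^HM$, a vertical metric $g^{TZ}$, and a flat complex bundle
$F\to M$ of rank $m$ with a parallel metric $h^F$. The bundle
$H=H^\bullet(Z,F)\to S$ has a flat connection $\nabla^H$ and a Hodge metric
$h^H_{L^2}$. Given any metric $h^H$ on $H$, the modified analytic torsion form is
\begin{equation}\label{modan}
\tiT(T^HM,g^{TZ},h^F,h^H)=\T(T^HM,g^{TZ},h^F)+\wh(h^H,h^H_{L^2}).
\end{equation}
The forms $\T$ and $\wh$ are recalled in \S\ref{prelim}.

Let $f:M\to\R$ be a fiberwise generalized Morse function. Thus each fiberwise
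critical point is either nondegenerate or a birth--death point, near which $f$ is
given on its fiber by $\mathrm{const}+u_0^3+\sum_{j\geq1}\pm u_j^2$. As in
\cite{PY}, the set $S'\subset S$ over which $f$ is Morse is taken to be dense.
For an even $N>0$, the double suspension is
\[
\M=M\times\R^N\times\R^N,\qquad \bbf=f+Q,\qquad Q(x)=-|x_1|^2+|x_2|^2 .
\]
Let $\bZ$ be its fiber and $n=\dim\bZ$. We still write $F$ for the pullback of
$F$ to $\M$. Let $g^{T\bZ}$ be a vertical metric, $Y$ the fiberwise gradient of
$\bbf$, and $\Sigma$ the zero set of $Y$.

\begin{cond}\label{hyp}
\begin{enumerate}[(1)]
\item Over each compact part of $S$, $g^{T\bZ}$ is the product of $g^{TZ}$ and
the Euclidean metric outside a compact set.
\item Birth--death points are independent: no orbit of $Y$ joins one of them to
another critical point.
\item In each fiber, the ascending and descending manifolds of the critical
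points meet transversely.
\end{enumerate}
\end{cond}

These are the hypotheses of \cite{PY}, except that we do not ask for $g^{T\bZ}$
to be standard near $\Sigma$.

Over $S'$ we have the Thom--Smale complex $(V,\partial)$, with
$V^k=\bigoplus_{\ind p=k}o_p\otimes F_p$. Here $o_p$ is the orientation line of
the descending manifold $W_p$ of $p$, and $\partial$ is the signed sum of the
parallel transports along connecting orbits. The bundle $V$ inherits from $F$ a
flat connection $\nabla^V$ and a metric $h^V$. The flat superconnection
$\A'=\partial+\nabla^V$ has a torsion form $\T(\A',h^V)$. If $U$ is a Thom form
of the first factor $\R^N$, then
\[
\J:H\to H(V,\partial),\qquad
[\alpha]\mapsto\Big[p\mapsto\int_{W_p}\alpha\wedge U\Big]
\]
is an isomorphism. Let $h^V_{L^2}$ be the pullback under $\J$ of the Hodge metric
of $(V,\partial,h^V)$. The modified combinatorial torsion form is
\begin{equation}\label{modcomb}
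\tiT(\A',h^V,h^H)=\T(\A',h^V)+\wh(h^H,h^V_{L^2}).
\end{equation}
Its part of positive degree extends smoothly to $S$. This fact and the
bijectivity of $\J$ are reproved in Proposition \ref{comb}.

All of these constructions apply also to the trivial bundle $\Cb^m$, with any
metric $h^{H_{\Cb^m}}$ on its cohomology. Following \cite{PY}, a bar over a form
means that we subtract the same form for $\Cb^m$ and discard the degree $0$ part.

\subsection{Main result}

\begin{thm}[Puchol--Yan]\label{main}
Under Condition \ref{hyp}, we have in $\Omega^\bullet(S)/d\Omega^\bullet(S)$
\[
\btiT(T^HM,g^{TZ},h^F,h^H,h^{H_{\Cb^m}})=\btiT(\A',h^V,h^H,h^{H_{\Cb^m}}).
\]
\end{thm}

\begin{rem}
Our notation differs from that of \cite{PY} in two respects. First, they use a
Gaussian $U$ to identify $H$ with the weighted $L^2$-cohomology $\mathbf H$ of
$\bZ$ (see \cite{DY}), and transport $h^H$ to $\mathbf H$. We stay on $H$. By
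Stokes' formula, the choice of $U$ only affects $\J$ by a constant factor, which
plays no role below. Second, they write the paths of metrics in \eqref{modan} and
\eqref{modcomb} in the opposite direction. With the convention \eqref{htilde},
our direction is the one that makes the left side independent of $g^{TZ}$, which
is the property that they state and use.
\end{rem}

By the theorems of Stokes and de Rham, it is enough to show that the two sides
have the same integral over every smooth singular cycle of positive dimension.
We may therefore assume that $S$ is compact, possibly with boundary.

\subsection{Main ideas and difficulties}

The connection $\nabla^V$ is unitary. As a result $\T(\A',h^V)$ has no part of
positive degree, and $h^V_{L^2}$ is parallel. Theorem \ref{main} is thus a
vanishing theorem, and upper bounds can take the place of asymptotic formulas.

The difficulty is that the Witten Laplacian of $\bbf$ has no uniform gap between
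small and large eigenvalues near a birth--death point. We avoid it by changing
the function. Transversality makes the pattern of connecting orbits locally
constant, so a pair of critical points born at an independent birth--death point
remains isolated for as long as it exists. We replace $\bbf$ by a function
$\varphi$ that vanishes identically near these pairs and whose other critical
values are constant along $S$. Morse's cancellation theorem, applied to one fiber
at a time, shows that forms of small energy cannot concentrate on the flat region.

Now deform by $T\varphi$, with $T\to\infty$, and let $t$ be the time variable in
the torsion integral. The integrand is small for two reasons. For $t$ at most a
power of $T$, it only detects $F$ on small balls or near the critical set of
$\varphi$. There $F$ is trivial, so the contributions of $F$ and $\Cb^m$ cancel.
For larger $t$, it only detects the remaining Morse points. There the family is
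locally constant, so each contribution has negligible positive degree part.

\subsection{Organization of the paper}

After the preliminaries of \S\ref{prelim}, we construct $\varphi$ in
\S\ref{gmf} and treat the combinatorial side in \S\ref{seccomb}. In
\S\ref{inter} we state three intermediate results and deduce Theorem \ref{main}.
They are proved in \S\S\ref{pfA}--\ref{pfC}, using the estimates of \S\ref{est}.

\subsection{Notations and conventions}

For $E\subset\M$ and $\theta\in S$, put $E_\theta=E\cap\bZ_\theta$. We say that
$F$ is \emph{trivial on $E$} if it has a flat unitary frame there. Such a frame
is a section of a covering space, so it extends from a compact set to a
neighborhood. A \emph{cut-off} is a smooth function with values in $[0,1]$ that
is constant outside a compact set. The superscript $>0$ selects the positive
degree part of a form on $S$. The positive constants $C,c,q$ may change from line
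to line, and never depend on $\theta$, $t$ or $T$.

\section{Preliminaries}\label{prelim}

\subsection{Characteristic forms of flat vector bundles}

Let $h(z)=ze^{z^2}$, and let $\psi$ multiply $k$-forms by $(2\pi i)^{-k/2}$. For
a path of metrics $h_l$ on a graded flat bundle $H$, set
$\omega(h_l)=h_l^{-1}\nabla^Hh_l$ and
\begin{equation}\label{htilde}
\wh(h_0,h_1)=\int_0^1\psi\Trs\Big[\tfrac12h_l^{-1}\tfrac{\partial h_l}{\partial l}\,
h'\big(\tfrac12\omega(h_l)\big)\Big]dl .
\end{equation}
This is the integral over $[0,1]$ of the closed form
$(2\pi i)^{1/2}\psi\Trs[h(\omega/2)]$ on $[0,1]\times S$. Modulo exact forms it
is therefore independent of the path, and
$\wh(h_0,h_1)+\wh(h_1,h_2)=\wh(h_0,h_2)$; see \cite[\S1]{BL}.

The next lemma expresses the familiar convexity of the space of metrics.

\begin{lem}\label{almost}
Suppose that $h_0$ is parallel, that $e^{-r}h_0\leq h_1\leq e^rh_0$, and that
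$|\omega(h_1)|_{h_1}\leq\varepsilon\leq1$. Then
$|\wh(h_0,h_1)^{>0}|\leq Cr\varepsilon$ for a suitable path.
\end{lem}

\begin{proof}
Write $h_1=h_0\Gamma$ and take $h_l=h_0\Gamma^l$. Then
$h_l^{-1}\partial_lh_l=\log\Gamma$ has norm at most $r$. Conjugation by
$\Gamma^{l/2}$ fixes $\log\Gamma$ and turns $\omega(h_l)$ into
$w_l=\Gamma^{-l/2}(\nabla\Gamma^l)\Gamma^{-l/2}$. In an orthonormal eigenbasis of
$\Gamma$ at a point, with eigenvalues $e^{2a_i}$,
\[
(w_l)_{ij}=\frac{\sinh l(a_i-a_j)}{\sinh(a_i-a_j)}\,(w_1)_{ij},
\]
where the ratio is $l$ if $a_i=a_j$. The ratio lies in $[0,1]$, so
$|w_l|\leq C\varepsilon$.
\end{proof}

\subsection{Analytic torsion forms and the double suspension}

The de Rham differential $d^M$ is a flat superconnection on the bundle
$\Omega^\bullet(Z,F)\to S$. Let $d^{M,*}$ be its adjoint superconnection and
$N^Z$ the number operator. By definition \cite[\S3]{BL},
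\begin{gather}
X_t=\tfrac12\big(t^{-N^Z/2}d^{M,*}t^{N^Z/2}-t^{N^Z/2}d^Mt^{-N^Z/2}\big),\label{X}\\
\T(T^HM,g^{TZ},h^F)^{>0}=-\int_0^\infty\psi\Trs\big[N^Zh'(X_t)\big]^{>0}\,\frac{dt}{2t}.
\label{torsion}
\end{gather}
The usual counterterms have degree $0$. The same formulas, with $\A'$ in place of
$d^M$, define $\T(\A',h^V)^{>0}$.

\begin{defn}
\emph{Admissible data} on $\M$ consist of a horizontal distribution $T^H\M$, a
vertical metric $g$ and a function $\varphi$ which, outside a compact set, agree
with the \emph{product data} $(T^HM,\,g^{TZ}\oplus g^{T\R^{2N}},\,Q)$.
\end{defn}

Given admissible data and $T\geq1$, let $\|\cdot\|$ be the fiberwise $L^2$-norm
for $g$ and $e^{-2T\varphi}h^F$, and define $X_t$ on $\M$ by \eqref{X}. Let $d$
be the fiberwise differential and $D=d^*-d$. By
\cite[Propositions 3.4 and 3.7]{BL},
\begin{equation}\label{XB}
X_t=\tfrac{\sqrt t}2D+B_t,\qquad B_t=\tfrac12\omega_T+t^{-1/2}\kappa,\qquad
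\omega_T=\omega_0-2T\,d^H\varphi .
\end{equation}
Here $d^H\varphi$ is the horizontal differential of $\varphi$. The terms
$\omega_0$ and $\kappa$ are a $1$-form and a $2$-form on $S$, with values in
bounded endomorphisms of $\Lambda T^*\bZ$, and they do not depend on $t$, $T$ or
$F$. The form $\omega_0$ is linear in the horizontal Lie derivative of $g$.

The operator $D$ is essentially skew-adjoint, and $e^{sD}$ has unit propagation
speed \cite{Che}. If $\eta$ is a cut-off, then $[D,\eta]$ is a bundle map bounded
pointwise by $C|d\eta|$. Witten's formula says that
\begin{equation}\label{witten}
e^{-T\varphi}(-D^2)e^{T\varphi}=\Delta+T^2|d\varphi|^2+O(T),
\end{equation}
where $\Delta$ is the Hodge Laplacian of $g$ and the last term is a bundle map.
The right side is at least $\Delta+|x|^2-CT$. Hence the spectrum of $-D^2$ is
discrete, and for some $\nu>0$ its eigenvalues satisfy
\begin{equation}\label{weyl}
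\lambda_j\geq cj^\nu-CT .
\end{equation}
Let $P$ be the orthogonal projection onto $\ker D$.

\begin{lem}\label{hodge}
The $L^2$-cohomology of $\bZ$ is identified, as a flat bundle, with $H$ shifted
by $N$. Its Hodge metric $h_T$ equals $h^H_{L^2}$ for the product data. In
general,
\[
e^{-CT}h^H_{L^2}\leq h_T\leq e^{CT}h^H_{L^2},\qquad \omega(h_T)=P\omega_TP,
\]
and the nonzero eigenvalues of $D$ have modulus at least $e^{-CT}$.
\end{lem}

\begin{proof}
For the product data, separate variables. The harmonic forms are
$\alpha\wedge U_T$, where $\alpha$ is harmonic on $Z$ and $U_T$ is the positive
multiple of $e^{-2T|x_1|^2}dx_1$ of norm one. The spectral gap is bounded below
for $T\geq1$.

For general data, $\varphi-Q$ is bounded. So the $L^2$ de Rham complex is the
same, and its norm changes by a factor of at most $e^{CT}$. Now $h_T$ is the
quotient norm on $\ker d/\operatorname{im}d$, and the spectral gap is the best
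constant $\gamma$ in $\|du\|\geq\gamma\operatorname{dist}(u,\ker d)$. Both
therefore change by a factor of at most $e^{CT}$; this is Dodziuk's argument
\cite{Do}.

Finally, $\nabla^H$ is the compression by $P$ of the connection part of $d^\M$,
and its adjoint is the compression of the adjoint connection
\cite[Proposition 2.6]{BL}. Their difference is $\omega(h_T)=P\omega_TP$.
\end{proof}

\section{Fiberwise Generalized Morse Functions}\label{gmf}

In this section we construct the function $\varphi$. Let $\phi_s$ be the flow of
$Y$, which is complete by Condition \ref{hyp}(1).

\subsection{Isolating blocks}\label{blocks}

We work either on $\M$ or on a single fiber. A \emph{Lyapunov function} is a
smooth function $\ell$ such that $Y\ell>0$ off $\Sigma$, $\ell=Q$ outside a
compact set, and $\ell-\bbf$ is fiberwise locally constant near $\Sigma$. For
example, if $\chi\geq0$ has compact support and equals $1$ on the unit ball, then
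$\ell_0=Q+\chi(x/R)f$ is a Lyapunov function for large $R$. Indeed
$Y\ell_0\geq4|x|^2-C$ for $|x|\geq R$, with $C$ independent of $R$.

Fix $\ell$ and two numbers $a<b$ outside $\ell(\Sigma)$. We call
$\{a\leq\ell\leq b\}$ the \emph{slab}. For $y$ in the slab, let
$\tau(y)\in(0,\infty]$ be the total time that the orbit of $y$ spends there. The
function $\tau$ is constant along orbits. As $Y$ is transverse to the two
boundary levels, $\tau$ is continuous, and smooth where it is finite. At infinity
we have $Y\ell=4|x|^2$ and $|Y\log|x||\leq2$, so $\tau<1$ outside a compact set.

In particular, the union $K_{a,b}$ of the orbits contained in the slab is
compact. Let $E$ be an open and closed subset of $K_{a,b}$. Denote by $\Win(E)$
and $\Wout(E)$ the sets of points of the slab whose orbits tend to $E$ as
$s\to+\infty$ and $s\to-\infty$ respectively, and by $W(E)$ their union. Their
intersection is $E$.

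\begin{lem}\label{block}
The sets $\Win(E)$ and $\Wout(E)$ are compact, and their convergence to $E$ is
uniform. In the slab, $W(E)$ has arbitrarily small compact neighborhoods $A$,
called \emph{blocks}, with the following properties.
\begin{enumerate}[(1)]
\item $A$ is a union of maximal orbit segments of the slab, and $\tau<\infty$ on
$A\setminus W(E)$.
\item There is a cut-off $\mu$ on the slab, supported in $A$ and equal to $1$
near $W(E)$, with $Y\mu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E'=K_{a,b}\setminus E$. The points whose forward orbit stays in the slab
form a compact set, whose images under $\phi_s$ decrease to $K_{a,b}$. For large
$s$ these images lie in small disjoint neighborhoods of $E$ and $E'$. This proves
the first claim for $\Win$, and $\Wout$ is similar.

Thus $\{\tau=\infty\}$ is the disjoint union of the compact sets $W(E)$ and
$W(E')$. For a large regular value $\tau_0$, the set $\{\tau\geq\tau_0\}$ lies in
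small disjoint neighborhoods of these two sets. Let $A$ be its part near $W(E)$.
On $A$, let $\mu$ be a function of $\tau$ that vanishes near $\tau_0$ and equals
$1$ near $\infty$, and extend $\mu$ by zero.
\end{proof}

Let $\lambda:[a,b]\to[a,b]$ be smooth, nondecreasing, and equal to the identity
near the endpoints. We will modify $\ell$ inside a block by the formula
\begin{equation}\label{modify}
\ell_\lambda=\ell+\mu\cdot(\lambda(\ell)-\ell),\qquad\text{for which}\qquad
Y\ell_\lambda=\big(1-\mu+\mu\lambda'(\ell)\big)Y\ell .
\end{equation}

\subsection{Independence of critical points}

Let $K$ be the union of the bounded orbits. It is compact, since it equals
$K_{a,b}$ when $(a,b)\supset\ell(\Sigma)$. We call the connected components of
the sets $K_\theta$ \emph{clusters}. A limit of connecting orbits is a broken
orbit. Hence a cluster consists of a maximal set of critical points linked by
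chains of orbits, together with the orbits between them.

A cluster is \emph{elementary} if it is a birth--death point, or an arc made of
two nondegenerate points of adjacent indices and a single orbit. Let $K^\el$ be
the union of the elementary clusters of all fibers.

\begin{lem}\label{clopen}
The set $K^\el$ is open and closed in $K$.
\end{lem}

\begin{proof}
Fix $\theta_0$ and small disjoint neighborhoods $O_j\subset\M$ of the clusters
$E_j$ of $K_{\theta_0}$. For $\theta$ near $\theta_0$ we have
$K_\theta\subset\bigcup O_j$. We show that $K_\theta\cap O_j$ is empty or is a
single cluster, which is elementary if and only if $E_j$ is.

If $E_j$ contains a birth--death point, it is that point, by Condition
\ref{hyp}(2). The critical set in $(O_j)_\theta$ is then empty, a birth--death
point, or two nondegenerate points of adjacent indices. By the center manifold
theorem, all orbits that stay in $(O_j)_\theta$ lie on one locally invariant
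curve. (For the standard metrics of \cite{PY}, this is the $u_0$-axis.) So
$K_\theta\cap O_j$ is empty, the birth--death point, or the segment of the curve
between the two critical points.

Otherwise the critical points of $E_j$ are nondegenerate. They persist with the
same indices, and so does each orbit between them, by transversality. Hence
$K_\theta\cap O_j$ is a single cluster. Suppose that it has just two critical
points, of adjacent indices. The connecting orbits are then the intersection
points of two transverse compact spheres in an intermediate level, so their
number is locally constant.
\end{proof}

Consequently the set $\Sigma^\es=\Sigma\setminus K^\el$ of \emph{essential}
critical points is compact and open in $\Sigma$. Its points are nondegenerate, so
it is a finite covering of $S$.

\begin{lem}\label{cancel}
In one fiber, let $A$ be a block around an elementary cluster $E$. One can change
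$Y$, in an arbitrarily small neighborhood of $E$, into a field $Y'$ all of whose
orbits in $A$ run from $\{\ell=a\}$ to $\{\ell=b\}$.
\end{lem}

\begin{proof}
If $E$ is a birth--death point, let $\chi$ be a cut-off with small support, equal
to $1$ near $E$. For small $\varepsilon>0$, the function
$\bbf+\varepsilon\chi u_0$ has no critical point in $A$. Its gradient $Y'$
strictly increases $\ell+\varepsilon\chi u_0$ on the compact set $A$, so every
orbit leaves $A$ in both directions.

If $E$ is an arc, we use the cancellation theorem \cite[Theorem 5.4]{Mi}. It
concerns a Morse function on a compact cobordism with only two critical points,
of adjacent indices, joined by a single transverse orbit of a gradient-like
field. It states that the field can be changed, arbitrarily near this orbit, so
that all orbits cross the cobordism.

To obtain a cobordism, glue the product $(A\cap\{\ell=a\})\times[a,b]$ to the
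lateral boundary $\{\tau=\tau_0\}$ of $A$. The fields in \cite{Mi} are also
required to be standard near the critical points. To arrange this, choose
coordinates $v=(v^-,v^+)$ in which the local invariant manifolds are the
coordinate planes and $\ell=\mathrm{const}-|v^-|^2+|v^+|^2+O(|v|^3)$. In a small
ball, interpolate from $Y$ to $(-v^-,v^+)$ and cut off the remainder of $\ell$.
This preserves the invariant manifolds and the inequality $Y\ell\geq c|v|^2$.
\end{proof}

\subsection{The flattened function}

\begin{prop}\label{flat}
There are a smooth function $\varphi$ on $\M$, equal to $Q$ outside a compact
set, a compact set $A\supset K^\el$ disjoint from $\Sigma^\es$, and a constant
$c_0\geq n+1$, with the following properties.
\begin{enumerate}[(1)]
\item $Y\varphi>0$ outside $\Sigma^\es\cup(A\cap\{\varphi=0\})$.
\item Near $\Sigma^\es$ the function $\varphi-\bbf$ is fiberwise locally
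constant, and $\varphi(p)=\ind p-c_0$ for $p\in\Sigma^\es$.
\item $F$ is trivial on $A_\theta$ for every $\theta$.
\item For each $\theta_0$ there is a vertical field $Y'$, equal to $Y$ outside
$A\cap\{\varphi=0\}$, such that $Y'\varphi\geq0$ on $\M$ and $\varphi$ runs from
$-\infty$ to $+\infty$ along every orbit of $Y'$ through $A_{\theta_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a Lyapunov function satisfying (2).} Choose $c_0\geq n+1$ with
$n-c_0<\min_\Sigma\bbf$. In one fiber $\bZ_{\theta_0}$, start from $\ell_0$ and
lower the essential points one at a time, in order of increasing index, as
follows. For $p$ of index $k$, take $a=k-c_0-\frac12$ and $b$ slightly above
$\ell(p)$. By transversality, a critical point joined to $p$ from below is
essential and has smaller index, so it already lies below the slab. Hence $\{p\}$
is open and closed in $K_{a,b}$. Apply \eqref{modify}, where $\lambda'>0$ and
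$\lambda$ is, near $\ell(p)$, the translation taking $\ell(p)$ to $k-c_0$.

The result is $\ell_0+w$, where $w$ has compact support and is locally constant
near $\Sigma_{\theta_0}$. Trivialize $M$ near $\theta_0$ and consider
$\ell_0+w+\sum_p\varepsilon_p(\theta)\chi_p$. Here $\chi_p$ is a cut-off with
small support, equal to $1$ near the essential point $p$, and
$\varepsilon_p(\theta)$ is chosen to keep the critical value constant. Since
$\varepsilon_p(\theta_0)=0$, this is a Lyapunov function satisfying (2) for
$\theta$ near $\theta_0$. These conditions are convex and $Y$ is vertical, so a
partition of unity on $S$ gives such a function $\ell$ on all of $\M$.

\emph{Step 2: flattening.} Take $a<0<b$ and a closed interval $I\subset(a,b)$
whose interior contains $\ell(K)$. By Lemma \ref{clopen}, we may apply Lemma
\ref{block} to $E=K^\el$.

Each $K^\el_\theta$ is a finite disjoint union of points and arcs, so $F$ has a
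flat frame near it. Parallel transport along the flow extends this frame from
$K^\el_\theta$ to $\Win(K^\el)_\theta$ and to $\Wout(K^\el)_\theta$. These two
compact sets meet only in $K^\el_\theta$, so $F$ is trivial on a neighborhood of
$W(K^\el)_\theta$ in $\M$. As $S$ is compact, (3) holds for a sufficiently small
block $A$.

Put $\varphi=\ell_\lambda$, where $\lambda=0$ on $I$ and $\lambda'>0$ off $I$.
Then (1) and (2) follow from \eqref{modify}. Moreover, the interior $O$ of
$A\cap\{\varphi=0\}$ contains $K^\el$.

For (4), apply Lemma \ref{cancel} to each elementary cluster of $\bZ_{\theta_0}$,
using disjoint blocks inside $A$ and changes supported in $O$. Extend $Y'-Y$ to a
vertical field with compact support in $O$. Then $Y'\varphi=Y\varphi\geq0$. The
orbits in these small blocks cross the slab, and so do the other orbits in
$A_{\theta_0}$, because $\tau$ is finite on them. Outside the slab,
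$Y'\varphi=Y\ell\geq c>0$.
\end{proof}

\section{Combinatorial Torsion Forms}\label{seccomb}

\begin{prop}\label{comb}
We have $\T(\A',h^V)^{>0}=0$. The map $\J$ is an isomorphism, and $h^V_{L^2}$
extends to a parallel metric on $H\to S$.
\end{prop}

\begin{proof}
Since $\nabla^V$ preserves $h^V$, the operator \eqref{X} for $\A'$ is
$\frac{\sqrt t}2(\partial^*-\partial)$. It has degree $0$ as a form on $S$, which
proves the first claim.

The complex $V$ is the orthogonal sum of the complex $V^\es$ generated by
$\Sigma^\es$ and of acyclic complexes, one for each elementary arc. We may thus
replace $V$ by $V^\es$ in the definitions of $\J$ and $h^V_{L^2}$. Note that
$V^\es$ is a unitarily flat bundle over all of $S$.

With $\varphi$ as in Proposition \ref{flat}, put
$\bZ^k=\{\varphi\leq k-c_0+\frac12\}$ for $0\leq k\leq n$, and
$\bZ^{-1}=\{\varphi\leq-R\}=\{Q\leq-R\}$ with $R$ large. These levels are
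fiberwise regular and are products at infinity, so the filtration is locally
trivial over $S$. By Proposition \ref{flat}(4), every backward orbit of $Y'$
either tends to an essential point or has $\varphi\to-\infty$. Hence $\bZ$
deformation retracts onto $\bZ^n$. Taking $U$ with compact support in $\R^N$, we
obtain flat isomorphisms
\[
H^\bullet\xrightarrow{\ \wedge U\ }H^{\bullet+N}(\bZ,\bZ^{-1};F)
\longrightarrow H^{\bullet+N}(\bZ^n,\bZ^{-1};F).
\]

On $\bZ^n$, the function $\varphi+c_0$ is a self-indexing Morse function with
Thom--Smale field $Y$. We recall the classical description of this situation
(\cite[\S\S3 and 7]{Mi}, \cite{La}). The cohomology of $(\bZ^k,\bZ^{k-1})$ is
concentrated in degree $k$, where integration over the descending discs
identifies it with $(V^\es)^k$. The connecting maps of the triples are
$\partial$, and the resulting isomorphism
$H(\bZ^n,\bZ^{-1};F)\to H(V^\es,\partial)$ is integration over the descending
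manifolds.

All these maps are flat, because they come from a locally trivial filtration. So
$\J$ is a flat isomorphism over $S$, and $\partial$ and $\partial^*$ are parallel
on $V^\es$. The harmonic subbundle of $V^\es$ is therefore parallel, and so is
its metric.
\end{proof}

\section{Intermediate Results}\label{inter}

Here we state the analytic results and deduce Theorem \ref{main} from them. Fix
admissible data. For $G\in\{h,h'\}$ and $j\in\{0,1\}$, put
\[
\beta(t)=\overline{\Trs\big[(N^\bZ)^jG(X_t)\big]},\qquad
\beta(\infty)=\overline{\Trs\big[(N^\bZ)^jG(\tfrac12\omega(h_T))\big]},
\]
where the second supertrace is taken on $\ker D$.

\begin{thm}\label{intA}
For any admissible data and $T\geq1$,
\begin{align}
|\beta(t)|&\leq C(T/t)^qe^{-c/t} &&\text{if }t\leq1,\label{small}\\
|\beta(t)-\beta(\infty)|&\leq e^{CT}t^{-1/2} &&\text{if }t\geq1.\label{huge}
\end{align}
\end{thm}

For $G=h'$ we have $\beta(\infty)=0$. Indeed, $\omega=\omega(h_T)$ is odd and
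commutes with $N^\bZ$, so
$(N^\bZ)^j\omega^{2k}=\frac12[\omega,(N^\bZ)^j\omega^{2k-1}]$ is a
supercommutator for $k\geq1$. We can therefore define the continuous form
\begin{equation}\label{TT}
\bT_T=-\int_0^\infty\psi\,\overline{\Trs\big[N^\bZ h'(X_t)\big]}\,\frac{dt}{2t}.
\end{equation}

\begin{prop}\label{anomaly}
For any admissible data, any $T\geq1$ and any smooth cycle $\sigma$ in $S$,
\[
\int_\sigma\bT(T^HM,g^{TZ},h^F)=\int_\sigma\Big(\bT_T+\bwh(h^H_{L^2},h_T)\Big).
\]
\end{prop}

We now choose the data. Let $\varphi$ be given by Proposition \ref{flat}. By the
Morse lemma with parameters, a neighborhood of $\Sigma^\es$ is identified, fiber
by fiber, with a disc bundle in a Euclidean bundle $E^-\oplus E^+\to\Sigma^\es$,
in such a way that
\[
\varphi=\ind-c_0-|v^-|^2+|v^+|^2 .
\]
Near $\Sigma^\es$, let $g$ be this Euclidean metric, and let $T^H\M$ come from
metric connections on $E^\pm$. Extend them to admissible data, which we call
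\emph{adapted}. The metric $g$ need not be $g^{T\bZ}$. Horizontal transport
preserves $g$ and $\varphi$ near $\Sigma^\es$, so
\begin{equation}\label{vanish}
\omega_T=0\quad\text{on a neighborhood of $\Sigma^\es$ independent of $T$.}
\end{equation}

\begin{thm}\label{intB}
For adapted data there is $q$ such that, for every $k$ and all large $T$,
\begin{align}
|\beta(t)|&\leq C_k(1+\sqrt t)\,T^{-k} &&\text{if }t\geq1/T,\label{middle}\\
|\beta(t)|&\leq C_k\big(T^qt^{-1/2}+T^{-k}\big) &&\text{if }t\geq1,\label{large}\\
|\omega(h_T)|_{h_T}&\leq C_kT^{-k}.\label{parallel}
\end{align}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{comb} and \ref{anomaly}, the integral over $\sigma$ of the
difference of the two sides equals
\[
\int_\sigma\Big(\bT(T^HM,g^{TZ},h^F)+\bwh(h^V_{L^2},h^H_{L^2})\Big)
=\int_\sigma\Big(\bT_T+\bwh(h^V_{L^2},h_T)\Big)
\]
for every $T\geq1$. Use adapted data and let $T\to\infty$.

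The metric $h^V_{L^2}$ is parallel. By Lemma \ref{hodge} and \eqref{parallel},
Lemma \ref{almost} applies with $r=CT$ and $\varepsilon=CT^{-2}$, both for $F$
and for $\Cb^m$. So the term $\bwh(h^V_{L^2},h_T)$ contributes $O(T^{-1})$.

Split the integral \eqref{TT} at $t=T^{-1}$, $T^{2q+2}$ and $e^{T^2}$. On the
four intervals use \eqref{small}, \eqref{middle}, \eqref{large} and \eqref{huge}
respectively, with $k=q+3$. This gives
\[
|\bT_T|\leq C\big(e^{-cT}+T^{-2}\log T+T^{-1}+e^{CT-T^2/2}\big)\longrightarrow0 .
\qedhere
\]
\end{proof}

\section{Estimates for the Deformed Operators}\label{est}

Since $S$ is compact, it is enough to prove each estimate for $\theta$ near a
given point $\theta_0$.

\subsection{Localization}

\begin{lem}\label{local}
Take adapted data and $T$ large. Let $u$ lie in the domain of $D$, and let $\eta$
be a cut-off.
\begin{enumerate}[(1)]
\item If $\eta$ vanishes near $\Sigma^\es\cup A$, and $\eta_1$ is a cut-off equal
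to $1$ on $\supp\eta$, then
$\|\eta u\|\leq CT^{-1}(\|\eta Du\|+\|\eta_1u\|)$.
\item If $\eta$ vanishes near $\Sigma^\es$, then
$\|\eta u\|\leq C_k(\|Du\|+T^{-k}\|u\|)$ for every $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $\supp\eta$ we have $|d\varphi|\geq c$. So \eqref{witten} gives
$T\|\eta u\|\leq C\|D\eta u\|$, and it remains to commute $D$ with $\eta$.

(2) If $\eta$ also vanishes near $A$, apply (1) $k$ times with nested cut-offs.
To treat the general case, we claim that $A_{\theta_0}$ has a neighborhood $O$ in
$\M\setminus\Sigma^\es$ such that
\begin{equation}\label{acyclic}
\|v\|\leq C\|Dv\|\qquad\text{if }\supp v\subset O_\theta .
\end{equation}
Granting this, let $\chi$ be a cut-off supported in $O$ and equal to $1$ near
$A_{\theta_0}$. Then $\|\chi u\|\leq C(\|Du\|+\|\,|d\chi|\,u\|)$. For $\theta$
near $\theta_0$, both $d\chi$ and $\eta(1-\chi)$ vanish near $\Sigma^\es\cup A$,
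so (2) follows from the case already treated.

To prove the claim, let $\Phi_s$ be the flow of the field $Y'$ of Proposition
\ref{flat}(4). The functions $\varphi\circ\Phi_s$ increase to $+\infty$ on the
compact set $A_{\theta_0}$. Hence $\Phi_{s_0}(O)\cap O=\emptyset$ for some
$s_0>0$ and some relatively compact neighborhood $O$. Let $\Phi_s$ act on
$F$-valued forms by means of parallel transport. Since
$e^{-2T\varphi\circ\Phi_s}\leq e^{-2T\varphi}$, a change of variables gives
\[
\|\Phi_{-s}^*v\|\leq C\|v\|\qquad\text{for }0\leq s\leq s_0,\quad
\supp v\subset O_\theta,
\]
with $C$ independent of $T$. The operator
$\mathcal K=\int_0^{s_0}\Phi_{-s}^*\,i_{Y'}\,ds$ is thus uniformly bounded on
such forms. By Cartan's formula, $v-\Phi_{-s_0}^*v=d\mathcal Kv+\mathcal Kdv$.
The two forms on the left have disjoint supports, so
\[
\|v\|^2=\langle\mathcal Kv,d^*v\rangle+\langle\mathcal Kdv,v\rangle
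\leq C\|v\|\,\|Dv\| .\qedhere
\]
\end{proof}

\subsection{Estimate of trace norms}

Take any admissible data. Write $X=X_t=X^0+B$ as in \eqref{XB}, with
$X^0=\frac{\sqrt t}2D$. These operators act on
$\Lambda T^*_\theta S\,\widehat\otimes\,L^2\Omega^\bullet(\bZ_\theta,F)$. We
rescale the norm of this Hilbert space by the factor $L^{-i}$ on
$\Lambda^iT^*_\theta S$, where
\[
L=C(T+t^{-1/2})
\]
and $C$ is large. Then $\|\omega_T\|\leq1$ and $\|B\|\leq1$. The price is a
factor $CL^{\dim S}$ when a supertrace is bounded by the trace norm
$\|\cdot\|_1$. As $X^0$ is skew-adjoint, we have $\|e^{sX}\|\leq e^{|s|}$, and
$\|(z-X)^{-1}\|\leq1$ for $\operatorname{Re}z=\pm2$.

Call $G(z)$ a \emph{Gaussian} if it is a polynomial times $e^{rz^2}$, with $r>0$.
Then $G(z)=\int_\R\rho_G(s)e^{sz}ds$ with $|\rho_G(s)|\leq Ce^{-cs^2}$, and
\begin{equation}\label{calculus}
G(X)=\int_\R\rho_G(s)\,e^{sX}ds
=\frac1{2\pi i}\int_{\operatorname{Re}z=\pm2}G(z)(z-X)^{-1}dz .
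\end{equation}
In particular $\|G(X)\|\leq C_G$.

\begin{lem}\label{trace}
There is $q$ such that $\|G(X)\|_1\leq C_GL^q$ for all Gaussians $G$. The same
holds for $X^0$.
\end{lem}

\begin{proof}
By \eqref{weyl}, the $j$-th singular value of $(2-X^0)^{-1}$ is at most
$CL^2j^{-\nu/2}$. The same is true of $(2-X)^{-1}$, since $\|B\|\leq1$. Fix an
integer $i>2/\nu$ and write $G(X)=(2-X)^{-i}\cdot(2-X)^iG(X)$. The first factor
has trace norm at most $CL^{2i}$, and the second is bounded by $C_G$.
\end{proof}

We will compare $X$ with several other operators $X'$ for which Lemma \ref{trace}
holds. Put $\delta G=G(X)-G(X')$. Every Gaussian is a product $G=G_1G_2$ of two
Gaussians, and
\begin{equation}\label{leibniz}
\delta G=\delta G_1\cdot G_2(X)+G_1(X')\cdot\delta G_2 .
\end{equation}
Hence, for any function $\chi$ with $0\leq\chi\leq1$,
\begin{equation}\label{principle}
\big|\Trs[(N^\bZ)^j\,\chi\,\delta G\,\chi]\big|
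\leq CL^q\big(\|\chi\,\delta G_1\|+\|\delta G_2\,\chi\|\big).
\end{equation}
From now on, we only have to estimate operator norms.

\section{Proof of Theorem \ref{intA}}\label{pfA}

\subsection{Small times}

Take a finite partition of unity $\sum\chi_i^2=1$ on $M$, subordinate to a cover
by contractible open sets, and pull it back to $\M$. For each $i$, the bundle $F$
has a flat unitary frame on a $c$-neighborhood of $\supp\chi_i$. Extend it to a
measurable unitary frame on the whole fiber. This identifies the $L^2$-spaces of
$F$ and $\Cb^m$, and preserves supertraces. Let $X'$ be the operator $X_t$ of
$\Cb^m$. Then $X=X'$ on that neighborhood.

Since $B$ is a bundle map, the groups $e^{sX}$, $e^{sX'}$ and their adjoints
propagate with speed $\sqrt t/2$. Thus
\[
(e^{sX}-e^{sX'})\chi_i=0=\chi_i(e^{sX}-e^{sX'})\qquad\text{for }|s|\leq c/\sqrt t .
\]
By the first formula in \eqref{calculus}, $\|\chi_i\,\delta G\|$ and
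$\|\delta G\,\chi_i\|$ are $O(e^{-c/t})$ for each Gaussian $G$. Apply
\eqref{principle} and sum over $i$ to get \eqref{small}.

\subsection{The limit as $t\to\infty$}

Here we treat $F$ and $\Cb^m$ separately. Let $t\geq1$ and
$\operatorname{Re}z=\pm2$. Then
\begin{equation}\label{res}
\|D(z-X^0)^{-1}\|\leq C|z|t^{-1/2}.
\end{equation}
With the spectral gap of Lemma \ref{hodge}, this gives
$\|(z-X^0)^{-1}-z^{-1}P\|\leq|z|e^{CT}t^{-1/2}$. Also
$\|B-\frac12\omega_T\|\leq Ct^{-1/2}$. Since $B$ has positive degree on $S$,
\[
(z-X)^{-1}=\sum_{i=0}^{\dim S}(z-X^0)^{-1}\big(B(z-X^0)^{-1}\big)^i .
\]
Replace $(z-X^0)^{-1}$ by $z^{-1}P$ and $B$ by $\frac12\omega_T$ in this finite
sum. The result is $(z-X')^{-1}P$, where $X'=\frac12P\omega_TP$, and the error is
at most $|z|e^{CT}t^{-1/2}$. Define $G(X')$ on $\ker D$ and extend it by zero. By
\eqref{calculus}, $\|\delta G\|\leq e^{CT}t^{-1/2}$ for each Gaussian $G$. Now
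\eqref{huge} follows from \eqref{principle} with $\chi=1$ and from Lemma
\ref{hodge}. \qed

\section{Proof of Theorem \ref{intB}}\label{pfB}

Throughout this section $t\geq1/T$, so $L\leq CT$.

\subsection{Comparison with the trivial bundle}

Let $\eta$ be a cut-off vanishing near $\Sigma^\es\cup A$. Substitute
$D=2t^{-1/2}(X-B)$ in Lemma \ref{local}(1). Since $B$ commutes with $\eta$ and
$t\geq1/T$, we find
\[
\|\eta u\|\leq CT^{-1/2}\big(\|\eta_1Xu\|+\|\eta_1u\|\big).
\]
Iterating with nested cut-offs gives
$\|\eta u\|\leq C_kT^{-k}\sum_{i\leq2k}\|X^iu\|$. Since $z^iG(z)$ is a Gaussian
whenever $G$ is,
\begin{equation}\label{concentrate}
\|\eta\,e^{sX}G(X)\|\leq C_ke^{|s|}T^{-k}\qquad\text{for every }k.
\end{equation}

By Proposition \ref{flat}(3), $F$ has a flat unitary frame on a neighborhood of
$(\Sigma^\es\cup A)_{\theta_0}$. Extend it measurably as before, and let $X'$ be
the operator $X_t$ of $\Cb^m$. Let $\chi$ be a cut-off supported in this
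neighborhood and equal to $1$ near $(\Sigma^\es\cup A)_{\theta_0}$, and put
$\eta=1-\chi$. Then $X'\chi-\chi X=\frac{\sqrt t}2[D,\chi]$, so Duhamel's formula
gives
\[
e^{sX'}-e^{sX}=e^{sX'}\eta-\eta\,e^{sX}
+\frac{\sqrt t}2\int_0^se^{(s-r)X'}[D,\chi]\,e^{rX}dr .
\]
Both $\eta$ and $[D,\chi]$ vanish near $\Sigma^\es\cup A$. Multiply on the right
by $G_2(X)$, use \eqref{concentrate}, and integrate against $\rho_{G_1}$. We get
\[
\|\delta G_1\cdot G_2(X)\|\leq C_k(1+\sqrt t)T^{-k}.
\]
The adjoint $X^*=-X^0+B^*$ has the same form as $X$. So the argument also applies
to the pair $(X'^*,X^*)$, and gives the same bound for
$\|G_1(X')\cdot\delta G_2\|$. By \eqref{leibniz}, this bound holds for
$\|\delta G\|$, for every Gaussian $G$. As $k$ is arbitrary, \eqref{middle}
follows from \eqref{principle}.

\subsection{Removing the terms of positive degree}

We again treat $F$ and $\Cb^m$ separately. By \eqref{vanish}, there is a cut-off
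$\eta$ vanishing near $\Sigma^\es$ such that $\omega_T=\omega_T\eta$ for all $T$.
Lemma \ref{local}(2) gives $\|\eta P\|\leq C_kT^{-k}$. Since
$\omega(h_T)=P\omega_T\eta P$, and $\omega_T=O(T)$ before rescaling, we obtain
\eqref{parallel}.

Now let $t\geq1$ and $\operatorname{Re}z=\pm2$. By Lemma \ref{local}(2) and
\eqref{res},
\[
\|B(z-X^0)^{-1}\|\leq\|\eta(z-X^0)^{-1}\|+Ct^{-1/2}
\leq C_k|z|\big(t^{-1/2}+T^{-k}\big).
\]
Take $X'=X^0$. The identity $(z-X)^{-1}-(z-X^0)^{-1}=(z-X)^{-1}B(z-X^0)^{-1}$ and
\eqref{calculus} give $\|\delta G\|\leq C_k(t^{-1/2}+T^{-k})$ for each Gaussian
$G$. The operator $G(X^0)$ has degree $0$ on $S$, so it does not contribute to
$\beta(t)$. Thus \eqref{large} follows from \eqref{principle}, whose exponent $q$
does not depend on $k$. \qed

\section{Proof of Proposition \ref{anomaly}}\label{pfC}

This is the usual argument for the product and anomaly formulas of
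\cite[\S3]{BL}, with Theorem \ref{intA} supplying the limits. Fix $T$.

\subsection{Product data}

For the product data, $X_t=X_1+X_2$. Here $X_1$ is the operator \eqref{X} of $M$,
and $X_2$ is the operator of $\R^{2N}$, which has degree $0$ on $S$. They
anticommute. If $N_2$ is the number operator of $\R^{2N}$, then
\[
\Trs[N^\bZ e^{rX_t^2}]=\Trs[N^Ze^{rX_1^2}]\,\Trs[e^{rX_2^2}]
+\Trs[e^{rX_1^2}]\,\Trs[N_2e^{rX_2^2}].
\]
By the McKean--Singer formula, $\Trs[e^{rX_2^2}]=(-1)^N=1$. The form
$\Trs[e^{rX_1^2}]$ has degree $0$: it does not change when the positive degree
part of $X_1$ is scaled to zero, because its derivative is the supertrace of the
supercommutator $r[X_1,\dot X_1e^{rX_1^2}]$. Applying $1+2\partial_r$ at $r=1$,
we find
\[
\Trs[N^\bZ h'(X_t)]^{>0}=\Trs[N^Zh'(X_1)]^{>0}.
\]
So $\bT_T=\bT(T^HM,g^{TZ},h^F)$ for the product data. In this case
$h_T=h^H_{L^2}$, by Lemma \ref{hodge}.

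\subsection{General data}

The linear path from the product data to the given data defines admissible data
over $[0,1]\times S$. Outside a compact set, the operators are those of $M$
together with a fixed harmonic oscillator. Hence, in a local trivialization, the
domains of the powers of $D$ do not depend on the parameters, and their
intersection is the Schwartz space. By Duhamel's formula, $G(X_t)$ has a kernel
of Schwartz class that depends smoothly on the parameters. As for closed fibers,
supertraces may therefore be differentiated, and they vanish on supercommutators.

Over $(0,\infty)\times[0,1]\times S$, the half-difference of the two flat
superconnections in \eqref{X} is $X_t+\frac{dt}{2t}N^\bZ$, and it commutes with
their half-sum. So $\Trs[h(X_t+\frac{dt}{2t}N^\bZ)]$ is closed. This means that
on $[0,1]\times S$,
\[
\frac\partial{\partial t}\,(2\pi i)^{1/2}\psi\Trs[h(X_t)]
=\frac1{2t}\,d\,\psi\Trs[N^\bZ h'(X_t)].
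\]
Subtract the same identity for $\Cb^m$. Integrate over $[0,1]\times\sigma$, where
we may assume $\dim\sigma>0$, and then over $t\in(0,\infty)$. By Theorem
\ref{intA} and \eqref{htilde}, the left side gives
$\int_\sigma\bwh(h^H_{L^2},h_T)$. By Stokes' formula, \eqref{TT} and the product
case, the right side gives $\int_\sigma\big(\bT(T^HM,g^{TZ},h^F)-\bT_T\big)$.
This proves Proposition \ref{anomaly}, and completes the proof of Theorem
\ref{main}. \qed

\end{document}
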